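# A local action for the Gribov region in SU(2) maximally Abelian gauge, with a proof of equivalence at infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local action with a positive weight for SU(2) lattice Yang-Mills theory in the maximally Abelian (MA) gauge, in any dimension $d\ge2$ and at any coupling. It contains $M-1$ real scalar doublets in place of the ghosts and the horizon function. We prove that, as $M\to\infty$, its free energy with arbitrary bounded local sources converges to that of the theory sharply restricted to the Gribov region, uniformly in the volume. With an additional interaction of range $r$, the limit is the restriction to the fundamental modular region. The Yang-Mills free energy is then recovered with an error $O(r^{-1}+(\ln M)^{-1/d})$. We also derive an exact inequality between the diagonal and off-diagonal gluon propagators, which the tree-level Gribov-Zwanziger propagators violate.

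## I. Introduction

Gribov proposed to restrict the gauge-fixed functional integral to the region $\Omega$ where the Faddeev-Popov operator is positive [1]. Zwanziger converted this proposal into a local action [2,3]. His derivation replaces positivity by one condition on a horizon function, and then replaces that condition by a Boltzmann factor. The horizon condition agrees with Gribov's no-pole condition to all orders [4]. However, it has not been proved that the resulting action is equivalent to the restriction to $\Omega$, and the horizon function can stay finite at the horizon [5].

In the MA gauge, Capri et al. introduced a horizon function for SU(2) [6] and SU(N) [7], and a BRST-invariant version followed [8]. Gongyo and Iida derived the SU(2) action by Zwanziger's method [9]. Their derivation uses a resummed perturbation series, a trace in place of the lowest eigenvalue, and a saddle point. At tree level the action suppresses the diagonal gluon and leaves the off-diagonal gluons unchanged.

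The region $\Omega$ still contains copies [10]. They are removed by restricting to the absolute minima, which form the fundamental modular region (FMR). In the Landau gauge, Zwanziger argued for a Boltzmann factor for the FMR [11]. Weighted averages along the orbit [12] also approach it, but their normalization is nonlocal or needs a replica limit. In the recent construction of Ref. [13], the projection on the FMR is performed before the infinite-volume limit. Schaden's local lattice action for the MA gauge [14] is exact, but it sums over all copies with signs.

The aim of this paper is to give a local action for which the equivalence with these restrictions is a theorem, including when the infinite-volume limit is taken first. To our knowledge, no such result was available in the MA gauge or in the Landau gauge. We work at fixed lattice spacing and use none of the three approximations above.

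The auxiliary fields are those of Lüscher's multiboson method [15], which approximates the determinant of a positive operator by the inverse determinant of a polynomial. We apply it to an indefinite operator, so that the growth of the polynomial on the negative axis imposes the Gribov restriction. The subadditivity and convexity arguments follow standard statistical mechanics [16]. The main technical step is to control the gauge-fixing delta functions uniformly in the volume.

Section II defines the lattice theory, and Sec. III constructs the action. Section IV proves the equivalence. Section V concerns the gluon propagators, and Sec. VI gives a summary and the limitations. Two lemmas are proved in the appendices.

## II. The Faddeev-Popov operator in the lattice SU(2) MA gauge

Let $B=\{0,\dots,L-1\}^d$ with $L$ even and $V=L^d$. Every link $e$ with at least one end in $B$ carries a variable $U_e=u^0_e+iu^A_e\sigma^A$ with normalized Haar measure. Its adjoint matrix is $R_e\in SO(3)$. Gauge transformations are trivial outside $B$. The indices $a,b$ take the values $1,2$.

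The MA gauge minimizes $\sum_e(1-R_e^{33})$ [17]. Modulo U(1)$_3$, a gauge transformation is a field of unit vectors $n_x$, equal to $e_3$ outside $B$. Along the orbit the functional is

$$
\mathcal R_U(n)=\sum_{e=(x,y)}(1-n_x\cdot R_e n_y).\tag{1}
$$

Writing $n_x=(v_x,\sqrt{1-|v_x|^2})$, we find $\mathcal R_U(n)=\mathcal R_U(e_3)-(\chi,v)+\frac12(v,Fv)+O(v^3)$, where

$$
\chi^a_x=\sum_\mu\left(R^{a3}_{x,\mu}+R^{3a}_{x-\hat\mu,\mu}\right),\tag{2}
$$

$$
(v,Fv)=\sum_{e=(x,y)}\left[R_e^{33}\left(|v_x|^2+|v_y|^2\right)-2v_x^aR_e^{ab}v_y^b\right].\tag{3}
$$

The gauge condition is $\chi=0$. The Faddeev-Popov operator $F$ is a real symmetric $2V\times2V$ matrix with spectrum in $[-\Lambda,\Lambda]$, where $\Lambda=4d$. The operator of a smaller box is a principal submatrix of $F$. A U(1)$_3$ transformation does not change the spectrum.

We use Euler angles, $R_e=Z(\alpha_e)Y(\theta_e)Z(-\gamma_e)$, where $Z$ and $Y$ are rotations about the third and second axes. In the Haar measure, $\alpha_e$, $\gamma_e$ and the sign of $U_e$ are uniform, and $\theta_e$ has the law $d\rho=\frac12\sin\theta\,d\theta$. With $s_e=\sin\theta_e$,

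$$
\chi^1_x+i\chi^2_x=\sum_\mu\left[(se^{i\alpha})_{x,\mu}-(se^{i\gamma})_{x-\hat\mu,\mu}\right].\tag{4}
$$

Thus the gauge condition says that a planar polygon with $2d$ sides closes at each site. Each angle $\alpha_e$ or $\gamma_e$ belongs to only one end of its link.

We call a configuration *generic* if, at every site, no nontrivial combination of the $2d$ lengths $s_e$ with coefficients $0,\pm1$ vanishes. A closed polygon is then not collinear, so zero is a regular value of (4). On generic configurations we can therefore define

$$
d\sigma=dU\prod_{x\in B}\delta^2(\chi_x).\tag{5}
$$

At fixed $\theta$ this measure factorizes over sites. We write $q_x$ for the average of $\delta^2(\chi_x)$ over the angles at $x$.

The action $S$ is the sum of the translates of a bounded function of finitely many links, keeping the translates whose links have both ends in $B$. It may contain the Wilson action at any coupling and bounded local sources. The theory restricted to the Gribov region is

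$$
Z_\Omega=\int d\sigma\,e^{-S}\det F\;\theta(F>0).\tag{6}
$$

The residual U(1)$_3$ symmetry can be treated in two ways. One may include in $S$ the term $\sum_x(\partial_\mu A^3_\mu)^2/2g^2\beta$ with any $\beta>0$, where $A^A=2u^A$. Alternatively, one may keep $S$ invariant and bring each configuration to the U(1)$_3$ Landau gauge afterwards.

Below, $c$ denotes positive constants that depend only on $d$ and $S$.

## III. The local action in the SU(2) MA gauge

### A. The condition missed by the horizon function

We first explain why a different weight is needed. In a periodic continuum box with $\partial_\mu A^3_\mu=0$, the Faddeev-Popov operator acts on constant vectors as the matrix

$$
\mathcal A^{ab}=\delta^{ab}A^3_\mu A^3_\mu-\epsilon^{ac}\epsilon^{bd}A^c_\mu A^d_\mu .
$$

Positivity therefore requires

$$
\kappa_1\equiv\int d^dx\,\left(2A^3_\mu A^3_\mu-A^a_\mu A^a_\mu\right)\ge0.\tag{7}
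$$

In Ref. [9], $\kappa_1$ enters through $\kappa_1-\kappa_3$, with $\kappa_3=\iint\mathrm{tr}\,\mathcal AF^{-1}\mathcal A$. Since $\mathcal A=F\cdot1$, this difference vanishes whenever $F$ is invertible, and (7) is lost. The remaining condition is $H<2dV$, where $H=\iint A_\mu^3(F^{-1})^{aa}A^3_\mu$.

A field with $A^3=0$ and nonzero transverse $A^a$ has $H=0$ and $\kappa_1<0$. It satisfies the horizon condition but lies outside $\Omega$. Section V gives the ensemble version of (7).

### B. Non-local weight

For an integer $M\ge1$ and $\lambda\in[-\Lambda,\Lambda]$, define

$$
w_M(\lambda)=\frac{\Lambda}{P_M(y)},\qquad P_M(y)=1+y+\dots+y^{M-1},\qquad y=1-\frac\lambda\Lambda .\tag{8}
$$

Set $w_\infty(\lambda)=\max(\lambda,0)$, so that $\det w_\infty(F)=\det F\,\theta(F>0)$. Since $0\le y\le2$, the function $w_M$ is nondecreasing in $\lambda$ and nonincreasing in $M$. Moreover,

$$
0\le w_\infty\le w_M\le\Lambda,\qquad w_M-w_\infty\le\Lambda/M.\tag{9}
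$$

For $y\ge1$, the last bound follows from $P_M\ge M$. For $y<1$, it follows from $w_M-\lambda=\Lambda y^M/P_M$ and $P_M\ge My^{M-1}$.

To treat the FMR at the same time, let $\Theta_r(U)=1$ if no gauge transformation supported in a cube of side at most $r$ in $B$ lowers the functional (1). Otherwise let $\Theta_r(U)=0$. We set $\Theta_0=1$. For $r\ge L$, $\Theta_r=\Theta_\infty$ is the characteristic function of the FMR. Define

$$
Z_L(M,r)=\int d\sigma\,e^{-S}\,\Theta_r\det w_M(F),\qquad p_L(M,r)=\frac1V\ln Z_L(M,r).\tag{10}
$$

We call $p_L$ the free energy. It is nonincreasing in $M$ and $r$. The restricted theory (6) is $Z_L(\infty,0)$, and the theory restricted to the FMR is $Z_L(\infty,\infty)$.

### C. Localization

Put $z_k=\Lambda(1-e^{2\pi ik/M})$ for $k=1,\dots,M-1$. None of these points lies in $[-\Lambda,\Lambda]$, and

$$
\prod_k|\lambda-z_k|=\Lambda^{M-1}P_M(y).
$$

For each $k$ we introduce a real doublet $\phi^a_k(x)$, with the action

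$$
S_M=\frac12\sum_{k=1}^{M-1}\left[\left\|(F-\mathrm{Re}\,z_k)\phi_k\right\|^2+(\mathrm{Im}\,z_k)^2\|\phi_k\|^2\right].\tag{11}
$$

The Gaussian integral over $\phi_k$ converges for every gauge field and equals $(2\pi)^V|\det(F-z_k)|^{-1}$. Absorbing a constant into $D\phi$, we obtain

$$
Z_L(M,r)=\int dU\,D\phi\,\prod_x\delta^2(\chi_x)\;\Theta_r\;e^{-S-S_M}.\tag{12}
$$

This is the local action. For the Gribov region we take $r=0$. The term $S_M$ is real, nonnegative and U(1)$_3$ gauge invariant, and it couples sites at distance at most two for every $M$. The factor $\Theta_r$ is a product of constraints, each involving only the links that touch one cube of side at most $r$.

No ghosts are needed, because the scalars generate the Faddeev-Popov determinant. Indeed, for invertible $F$,

$$
\det w_M(F)=\frac{\det F}{\det\left[1-(1-F/\Lambda)^M\right]}.\tag{13}
$$

The denominator takes the place of the horizon term. There is no Gribov parameter and no gap equation.

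## IV. The infinite-volume limit

### A. Two estimates on the gauge-fixed measure

Let $\ell$ be even and $m=\lfloor L/(\ell+4)\rfloor$. We place $m^d$ cubes of side $\ell$ in $B$, each a product of intervals $(\ell+4)j+\{2,\dots,\ell+1\}$ with $0\le j<m$. The remaining sites form the *corridor* $C$, and

$$
|C|/V\le d\,(4/\ell+\ell/L).\tag{14}
$$

A *corridor link* is a link with no end in the cubes. Every site of $C$ has at least $2d-1$ corridor links.

**Lemma 1.** *For almost all values of $\theta_e$ on the links touching the cubes,*

$$
\int\prod_{\text{corridor links}}d\rho(\theta_e)\prod_{x\in C}q_x\le e^{c|C|}.\tag{15}
$$

*This also holds when there are no cubes, so $\int d\sigma\le e^{cV}$.*

**Lemma 2.** *For every bounded gauge-invariant function $G\ge0$,*

$$
\int d\sigma\,\Theta_\infty\det F\;G=(4\pi)^{-V}\int dU\,G.\tag{16}
$$

Lemma 2 is the Faddeev-Popov identity for the FMR. The lemmas are proved in Appendices A and B. On a periodic lattice of even side, Lemma 1 holds unchanged and (16) holds with $\ge$.

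Lemma 1 and (9) bound $Z_L$ from above. Lemma 2 with $G=1$, together with $Z_L(M,r)\ge Z_L(\infty,\infty)$, bounds it from below. Hence

$$
|p_L(M,r)|\le c\qquad\text{for all }L,M,r.\tag{17}
$$

By (9), changing one eigenvalue factor at a time gives

$$
0\le\det w_M(F)-\det w_\infty(F)\le 2V\Lambda^{2V}/M .
$$

With Lemma 1 and (17), this yields

$$
0\le p_L(M,r)-p_L(\infty,r)\le e^{cV}/M.\tag{18}
$$

This settles the limit $M\to\infty$ at fixed volume. The next step removes the dependence on the volume.

### B. Subadditivity

Let $F'$ be the principal submatrix of $F$ on the union of the cubes $Q_i$. The cubes are not adjacent, so $F'=\bigoplus_iF_{Q_i}$. Cauchy's interlacing theorem gives $\lambda_j(F)\le\lambda_j(F')$ for $j\le\dim F'$, with eigenvalues in increasing order. Since $w_M$ is nonnegative, nondecreasing and at most $\Lambda$,

$$
\det w_M(F)\le\Lambda^{2|C|}\prod_i\det w_M(F_{Q_i}).\tag{19}
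$$

This includes $M=\infty$.

We also drop from $\Theta_r$ every constraint whose cube is not contained in some $Q_i$, which can only increase the weight. Finally, we drop the terms of $S$ that are not contained in some $Q_i$. They lie within a bounded distance of $C$, so this costs at most a factor $e^{c|C|}$.

What remains is a product over $i$ of the integrands of $Z_\ell(M,r)$. By (1) and (3), the $i$th factor depends on a link leaving $Q_i$ only through $\theta_e$ and the angle at the end in $Q_i$. It does not depend on the corridor links.

The angles at the corridor sites can therefore be integrated out, which gives $\prod_{x\in C}q_x$. Lemma 1 then bounds the integral over the corridor links. No link touches two cubes, so the remaining integral factorizes:

$$
Z_L(M,r)\le e^{c|C|}\,Z_\ell(M,r)^{m^d}.
$$

Using (14) and (17), we obtain

$$
p_L(M,r)\le p_\ell(M,r)+c\left(\frac1\ell+\frac\ell L\right).\tag{20}
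$$

The constant in (20) is independent of $M$ and $r$. The same proof applies when the lattice on the left is periodic.

### C. Equivalence with the restricted theories

Letting $L\to\infty$ and then $\ell\to\infty$ in (20) shows that $p(M,r)=\lim_Lp_L(M,r)$ exists. It also gives

$$
p(M,r)\le p_\ell(M,r)+c/\ell\qquad\text{for every even }\ell.\tag{21}
$$

We treat the two restrictions together. For the Gribov region, put $p_L^*=p_L(\infty,0)$ and take $r=0$. For the FMR, put $p^*_L=p_L(\infty,\infty)$ and take $r\ge\ell$. In both cases $p_\ell(\infty,r)=p^*_\ell$. Let $p^*=\lim_Lp_L^*$, so that $p_L^*\ge p^*-c/L$ by (21). Then (18) and (20) give

$$
0\le p_L(M,r)-p^*_L\le(p_\ell^*-p^*)+\frac{e^{c\ell^d}}M+c\left(\frac1\ell+\frac\ell L\right).\tag{22}
$$

Given $\varepsilon>0$, choose $\ell$ such that $p_\ell^*-p^*+c/\ell<\varepsilon$, and then $L_0\geq\ell$ such that $c\ell/L_0<\varepsilon$. For large $M$, the right side of (22) is below $3\varepsilon$ for all $L\ge L_0$. The finitely many $L<L_0$ are covered by (18), with $r\ge L_0$ in the FMR case. The convergence is therefore uniform in $L$.

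Now let $S$ be gauge invariant. Put $p_L^{\rm YM}=V^{-1}\ln\int dU\,e^{-S}$, and let $p^{\rm YM}$ be its limit. The Haar measure is a product measure, so dropping the terms of $S$ between cubes gives $|p_\ell^{\rm YM}-p^{\rm YM}|\le c/\ell$. Lemma 2 gives $p_\ell(\infty,\infty)=p^{\rm YM}_\ell-\ln4\pi$. For $\ell\le r$, (22) becomes

$$
0\le p(M,r)-p^{\rm YM}+\ln4\pi\le\frac{c}{\ell}+\frac{e^{c\ell^d}}{M}.
$$

We take the largest even $\ell\le r$ with $e^{c\ell^d}\le\sqrt M$. If there is none, $M$ or $r$ is bounded and (17) suffices. On periodic lattices, (20) and the periodic form of Lemma 2 give the same upper and lower bounds. We have proved the main result.

**Theorem 1.** *Let $d\ge2$, and let $S$ be any bounded local action as in Sec. II. The free energies (10) have infinite-volume limits, and the following statements hold.*

*(a) The local action with $r=0$ implements the restriction to the Gribov region:*

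$$
\lim_{M\to\infty}\ \sup_L\left|p_L(M,0)-\frac1V\ln Z_\Omega\right|=0.\tag{23}
$$

*(b) With $r\to\infty$, it implements the restriction to the FMR:*

$$
\lim_{M,r\to\infty}\ \sup_L\left|p_L(M,r)-p_L(\infty,\infty)\right|=0.\tag{24}
$$

*(c) If $S$ is gauge invariant, then for $M\ge2$ and $r\ge1$,*

$$
0\le p(M,r)-p^{\rm YM}+\ln4\pi\le c\left[\frac1r+\frac1{(\ln M)^{1/d}}\right].\tag{25}
$$

*The bound (25) also holds for every infinite-volume limit point of the free energy on periodic lattices.*

The constant $\ln4\pi$ comes from the area of SU(2)/U(1) at each site.

The theorem also controls expectation values. Let $O$ be a bounded local observable, and replace $S$ by $S-h\sum_xO_x$. Each $p_L$ is convex in $h$, and its derivative is $\langle V^{-1}\sum_xO_x\rangle$. When convex functions converge pointwise, every limit point of their derivatives lies between the one-sided derivatives of the limit. This gives the following statement.

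**Corollary.** *Let $L,M\to\infty$, in either order or jointly, with $r=0$ for the Gribov region and $r\to\infty$ for the FMR. Wherever $p^*$ is differentiable in $h$, the expectation $\langle V^{-1}\sum_xO_x\rangle$ of the local theory converges to that of the restricted theory. For the FMR with gauge-invariant $S$ and $O$, the limit is the expectation value of Yang-Mills theory without gauge fixing.*

Differentiability fails for at most countably many $h$, which are the first-order transition points.

### D. Negative modes

At finite $M$ the weight does not vanish outside $\Omega$, but we can bound the violation explicitly. Let $N_-$ be the number of nonpositive eigenvalues of $F$, and let $T_-$ be the sum of their absolute values.

For all eigenvalues we have $P_M\ge1$. For $\lambda\le0$, the inequality of arithmetic and geometric means and the bound $y\ge2^{|\lambda|/\Lambda}$ give

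$$
P_M(y)\ge My^{(M-1)/2}\ge M\,2^{(M-1)|\lambda|/2\Lambda}.
$$

On the other hand, (8) and (17) give

$$
\langle\det P_M(1-F/\Lambda)\rangle=\frac{Z_L(1,r)}{Z_L(M,r)}\le e^{cV}.
$$

Combining these bounds and using Jensen's inequality, we obtain the second result.

**Theorem 2.** *For all $L$, $r$ and finite $M\ge2$,*

$$
\left\langle M^{N_-}\,2^{(M-1)T_-/2\Lambda}\right\rangle\le e^{cV},\qquad\frac{\langle N_-\rangle}V\le\frac c{\ln M},\qquad\frac{\langle T_-\rangle}V\le\frac cM.\tag{26}
$$

## V. Gluon propagators

When $S$ contains the U(1)$_3$ gauge-fixing term with $\beta>0$, the Corollary applies to the gluon propagators at every fixed separation. We now derive a constraint on the propagators that needs no differentiability and holds in every U(1)$_3$ gauge, including the exact Landau gauge.

Divide $B$ into blocks $Q$ with sides at most $\ell\le L$, so that at most $cV/\ell$ links are not inside a block. Let $v_{Q,a}$ equal the unit vector $e_a$ on $Q$ and zero elsewhere. These vectors are orthogonal, with squared norms at most $\ell^d$. Hence

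$$
\sum_{Q,a}(v_{Q,a},Fv_{Q,a})\ge-\ell^dT_- .
$$

By (3), a link inside a block contributes

$$
4R^{33}-2R^{11}-2R^{22}=4\left[2(u^3)^2-(u^1)^2-(u^2)^2\right]
$$

to this sum, and every other link contributes a bounded amount. Thus every configuration satisfies

$$
\frac1V\sum_{x\in B,\,\mu}\left[A^3_\mu A^3_\mu-\frac12A^a_\mu A^a_\mu\right]\ge-\frac c\ell-\frac{c\,\ell^dT_-}V.\tag{27}
$$

The right side is U(1)$_3$ gauge invariant.

Let $\tilde A$ be the discrete Fourier transform on $B$, and define

$$
G^{\rm diag}(k)=\frac1V\sum_\mu\langle|\tilde A^3_\mu(k)|^2\rangle,\qquad G^{\rm off}(k)=\frac1{2V}\sum_{\mu,a}\langle|\tilde A^a_\mu(k)|^2\rangle .
$$

We apply Parseval's identity and (26), with $\ell=\min(L,\lfloor M^{1/(d+1)}\rfloor)$. The result is

$$
\frac1V\sum_k\left[G^{\rm diag}(k)-G^{\rm off}(k)\right]\ge-\frac cL-\frac c{M^{1/(d+1)}}.\tag{28}
$$

For any ensemble supported in $\Omega$ we have $T_-=0$, and the last term is absent. At infinite volume, the integrated diagonal propagator is therefore at least as large as the off-diagonal one. This is an exact form of Abelian dominance, and it follows from the Gribov restriction alone.

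The tree-level propagators of Ref. [9] are transverse. Up to a common normalization, their scalar factors are $k^2/(k^4+4g^2\lambda')$ and $1/k^2$, where $\lambda'>0$ is the Gribov parameter. They give

$$
G^{\rm diag}(k)-G^{\rm off}(k)\propto-\frac{4g^2\lambda'}{k^2(k^4+4g^2\lambda')}<0\tag{29}
$$

at every momentum, which is the sign forbidden by (28). These functions, evaluated at lattice momenta, cannot be the exact infinite-volume propagators of an ensemble in $\Omega$. Radiative corrections would have to restore the inequality.

Equation (28) involves all momenta and does not determine the infrared behavior. In particular, it neither proves nor excludes a violation of the Källén-Lehmann representation.

## VI. Summary and future works

We have replaced the horizon function of the SU(2) MA gauge by a tower of scalar fields with a real local action. The equivalence of this action with the sharp restriction to the Gribov region holds uniformly in the volume, at every coupling and in every dimension $d\ge2$. A finite-range constraint extends the result to the FMR, where gauge-invariant free energies are reproduced with an explicit error. We have also shown that the restriction imposes an inequality on the gluon propagators which the tree-level Gribov-Zwanziger theory does not satisfy.

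The results have the following limitations.

- They hold at fixed lattice spacing. The number of fields must tend to infinity, as must the range of the non-polynomial factor $\Theta_r$ for the FMR. We have not studied renormalizability or the continuum limit.
- Parts (a) and (b) of Theorem 1 use gauge transformations that are trivial outside the box, and they give no rate of convergence.
- Convergence of correlators that are not U(1)$_3$ invariant is obtained for $\beta>0$, but not at $\beta=0$.

The gauge group and the gauge condition enter the proof of Theorem 1 essentially only through Lemmas 1 and 2. Establishing their analogues for SU(N), or for the Landau gauge, is a natural next step.

## Appendix A: Proof of Lemma 1

We smear each delta function with a Gaussian and average over the angles. For generic lengths this gives Kluyver's random-walk formula,

$$
q_x=\lim_{\varepsilon\to0}\int_0^\infty\frac{k\,dk}{2\pi}\,e^{-\varepsilon k^2}\prod_{e\ni x}J_0(ks_e).
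$$

Each approximant is nonnegative, so Fatou's lemma applies. We bound the Bessel functions of the links touching the cubes by one, and integrate over the corridor links. The left side of (15) is then at most

$$
\int\prod_{x\in C}\frac{k_x\,dk_x}{2\pi}\prod_{\text{corridor links }(x,y)}|\varphi(k_x,k_y)|,\tag{A1}
$$

where $k_y=0$ for $y\notin B$, and

$$
\varphi(k,k')=\int d\rho(\theta)\,J_0(k\sin\theta)\,J_0(k'\sin\theta).
$$

Write $[k]=1+|k|$. We have $|J_0(z)|\le c[z]^{-1/2}$, $[ks]\ge s[k]$ for $0\le s\le1$, and $\int d\rho/\sin\theta=\pi/2$. Therefore

$$
|\varphi(k,k')|\le c\,[k]^{-1/2}[k']^{-1/2}.\tag{A2}
$$

For $d\ge3$, each site has at least five corridor links. Since $\int_0^\infty k[k]^{-5/2}dk<\infty$, the lemma follows.

For $d=2$ we need a sharper bound. Neumann's addition theorem and the identity $\int d\rho\,J_0(\omega\sin\theta)=\sin\omega/\omega$ give

$$
\varphi(k,k')=\frac1\pi\int_0^\pi\frac{\sin\omega}\omega\,d\psi,\qquad\omega=|k+k'e^{i\psi}|.
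$$

For $k>k'$, the substitution $\omega=k+k'\cos\tau$ turns this into

$$
\varphi(k,k')=\frac2\pi\int_0^\pi\frac{\sin(k+k'\cos\tau)\,d\tau}{\sqrt{(\omega+k+k')(\omega+k-k')}}.
$$

The inverse square root is monotone in $\tau$ and is at most $(4k(k-k'))^{-1/2}$. By van der Corput's lemma, the integral of $e^{ik'\cos\tau}$ over any subinterval of $[0,\pi]$ is at most $c[k']^{-1/2}$ in modulus. We apply the second mean value theorem when $k-k'\ge1$, and use (A2) otherwise. This gives

$$
|\varphi(k,k')|\le c\,[k]^{-1/2}[k']^{-1/2}[k-k']^{-1/2}.\tag{A3}
$$

Because $L$ and $\ell$ are even, $C$ can be tiled by $2\times2$ squares. Each square touches the cubes along at most one side. We label its sites cyclically so that sites 3 and 4 have four corridor links, while sites 1 and 2 have at least three.

We use (A3) on the four links within each square and (A2) on all other corridor links. Then (A1) is bounded by a product with one factor $cI$ per square, where

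$$
I=\int_{\mathbb R_+^4}\frac{d^4k}{[k_1]^{1/2}[k_2]^{1/2}[k_3][k_4]}\prod_{j\in\mathbb Z_4}[k_j-k_{j+1}]^{-1/2}.
$$

For $t=1/2$ and $t=9/10$ we have the elementary bound

$$
\int_0^\infty[k]^{-t}[k-k']^{-9/10}dk\le c\,[k']^{1/10-t}.
$$

By the Cauchy-Schwarz inequality, the $k_1$ integral in $I$ is therefore at most $c([k_2][k_4])^{-1/5}$, and the $k_3$ integral is at most $c([k_2][k_4])^{-2/5}$. Hence

$$
I\le c\int_0^\infty[k_2]^{-11/10}dk_2\int_0^\infty[k_4]^{-8/5}dk_4<\infty .
$$

This proves the lemma. The argument is the same on a periodic lattice.

## Appendix B: Proof of Lemma 2

Let $X$ be the set of pairs $(U,n)$ such that $n$ is a critical point of $\mathcal R_U$. A gauge transformation $g(n)$ that rotates $n$ to $e_3$ identifies $X$ locally with $\{\chi=0\}\times(S^2)^V$. It turns the gradient into $-\chi$ and the Hessian into $F$. We call $(U,n)$ generic if $U^{g(n)}$ is generic. All these sets are semialgebraic, so we may count dimensions.

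We first show that the non-generic part of $\{\chi=0\}$ has codimension greater than $2V$. Fix the set of links with $s_e=0$. Each of them has one parameter instead of three. Let $t_x$ be the number of such links at $x$. Closure of the polygon imposes $b_x$ conditions on the other angles at $x$, where

$$
b_x=2\quad(t_x\le2d-3),\qquad b_x=1\quad(t_x=2d-2),\qquad b_x=0\quad(t_x=2d).
$$

The case $t_x=2d-1$ cannot occur. A link has at most two ends in $B$, so the codimension is at least $\sum_x(t_x+b_x)$. This exceeds $2V$ unless all $t_x$ vanish. If they all vanish, non-genericity imposes one further condition on the $\theta_e$.

The non-generic part of $X$ thus has lower dimension than the space of link variables, and it projects onto a null set. The generic part is a manifold of the same dimension as that space. Its projection $(U,n)\mapsto U$ is singular exactly where $\det F=0$. By Sard's theorem, for almost every $U$ all critical points are generic and nondegenerate.

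Let $f\ge0$ be U(1)$_3$ invariant. We integrate $\delta(\nabla\mathcal R_U)\,|\det F|\,f$ over the generic pairs $(U,n)$ in both orders. The coarea formula and the invariance of the Haar measure give

$$
(4\pi)^V\int d\sigma\,|\det F|\,f=\int dU\sum_{n\ \text{critical}}f(U^{g(n)}).\tag{B1}
$$

For $f=\Theta_\infty G$, the sum is $G(U)$ times the number of absolute minima. By compactness this number is at least one, which proves the periodic statement.

It remains to show that in the box the absolute minimum is almost surely unique. The function $\min_n\mathcal R_U(n)$ is Lipschitz in $U$, and hence differentiable almost everywhere. At a point of differentiability, all minimizers give the same derivative of $\mathcal R_U(n)$ with respect to $U$. By (1), they have the same vector $n_x\times R_en_y$ on every link.

Take two minimizers, and choose the gauge in which the first is $e_3$ everywhere. Call the second $n$. Suppose that $n=e_3$ at $x-\hat1$ and $x-\hat2$. For both links $e$ joining these sites to $x$, we have $e_3\times R_e(n_x-e_3)=0$. Thus $n_x-e_3$ is parallel to $R_e^Te_3$ for both links.

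These two unit vectors are not parallel, because their transverse lengths $s_e$ differ by genericity. Therefore $n_x=e_3$. Since $n=e_3$ outside $B$, induction on $x_1+x_2$ shows that the two minimizers coincide. Finally, $F\ge0$ at a minimum, so (B1) gives (16).
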